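\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{Vector Multi-Solitons of Coupled Modified KdV Systems on Arbitrary Constant Backgrounds: Closed Form, Collisions and Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the vector Hirota equations of the coupled modified Korteweg--de Vries (cmKdV) system for any number $n$ of solitons, on any constant background and for a coupling matrix of any signature. The Hirota expansion terminates for all polarization vectors, and we sum it by a Pfaffian of order $n$ or $n+1$. The elementary waves are pulses and kinks. Pulses only shift the waves they meet, whereas kinks change their polarizations. We then study when the solutions are free of poles. In the defocusing regime, an $n$-soliton solution is regular if and only if each of its constituents is. For indefinite coupling, we determine exactly the backgrounds on which all superpositions of regular kinks are regular, and we obtain finite-time blow-up on every other background that carries a kink. We also give a finite criterion for a multi-kink to be regular for all phases, and a cone condition on the polarizations that ensures regularity on every background.
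\end{abstract}

\section{Introduction}

Multi-soliton solutions give an exact description of nonlinear wave interactions, and their existence is one of the most recognizable signs of integrability. Hirota's bilinear method \cite{Hirota} produces them as quotients of finite sums of exponentials, and the three-soliton level already provides a severe test of a model \cite{Hietarinta}. Two tasks remain once this test is passed. The expansion has to be summed for an arbitrary number of waves, and one has to decide when its denominator vanishes.

Non-zero backgrounds matter in applications of modified Korteweg--de Vries (mKdV) equations, for instance to long internal waves \cite{Helfrich}. For the scalar equation, multi-solitons on a constant background go back to Romanova \cite{Romanova}; see \cite{ZhangYan} for the inverse scattering transform (IST) and \cite{Scalar} for a recent asymptotic analysis. For the complex mKdV equation, which has two real components and definite coupling, Huang, He, Kanna and Rao \cite{Huang} studied multiple dark solitons and their shape-preserving and shape-altering collisions.

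The coupled mKdV (cmKdV) system with $N$ components is best understood on the zero background. Iwao and Hirota \cite{Iwao} found Pfaffian multi-solitons, the IST was developed in \cite{TW,FK}, and Darboux transformations, which in principle apply to other seeds as well, were constructed in \cite{Tsuchida,AP}. For four real components with defocusing coupling, Li, Liu and Feng \cite{Li} obtained Pfaffian dark solitons on plane waves, under a reduction condition that requires a non-zero carrier wave number. Delisle and Jaouadi \cite{DJ} recently wrote the bilinear equations in vector form, an approach later applied to the Manakov system \cite{Foucher}. They constructed up to three solitons on the zero background and, for indefinite coupling, a single kink on a null background. They left multi-soliton solutions on nontrivial backgrounds as an open problem.

In this work, we solve that problem for every constant background, null or not, for every signature and for any number of waves with real wave numbers. The solution is a closed vector formula with no constraint on the polarizations, from which we derive the collision laws. The Pfaffian structure is that of iterated Moutard transformations \cite{Athorne}, and the rule we find for kink collisions is Adler's recutting of polygons, which he obtained from a B\"acklund superposition principle \cite{Adler}.

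The main outcome is a set of regularity criteria valid for all $N$ and all $n$, which to our knowledge are new in this generality. They settle the defocusing regime completely. For indefinite coupling, they show that kink collisions are governed by the sign of the coupling form on the hyperplane orthogonal to the background. In particular, the two-component null background of \cite{DJ} carries no bounded two-kink solution, while one more defocusing component allows bounded $n$-kink solutions for every $n$.

Sections 2 and 3 present the system and its bilinear form on a constant background. Section 4 gives the one-, two- and $n$-soliton solutions. Collisions are described in Section 5 and regularity in Section 6, and Section 7 concludes. The proofs are collected in three appendices.

\section{The coupled mKdV system and its ground states}

The cmKdV system is $u_t+u_{xxx}+6(u^tAu)u_x=0$, where $u(x,t)\in\R^N$ and $A$ is real, symmetric and invertible. As in \cite{DJ}, a linear change of the unknown brings it to the form
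\begin{equation}
w_t+w_{xxx}+6(w^t\E w)w_x=0,\qquad \E=\diag(I_{n_1},-I_{n_2}),\quad n_1+n_2=N. \label{cm}
\end{equation}
The focusing and defocusing regimes are $n_2=0$ and $n_1=0$. We write
\[
\ip{u}{v}=u^t\E v,\qquad q(u)=\ip{u}{u},
\]
and keep $|u|$ for the Euclidean norm. Equation (\ref{cm}) is invariant under the linear isometries of $q$.

Every constant vector $c\in\R^N$ is a ground state. We set $\rho=q(c)$ and $c^\perp=\{e:\ip{c}{e}=0\}$. The backgrounds considered in \cite{DJ} are those with $\rho=0$.

\section{Vector bilinear representation on a constant background}

Let $w=F/G$, with $F$ vector-valued and $G$ scalar. The Hirota derivative is defined by $\D_x^m(F\cdot G)=\partial_s^m[F(x+s)G(x-s)]_{s=0}$, and similarly in $t$. We have
\[
w_t+w_{xxx}=\frac{(\D_t+\D_x^3)(F\cdot G)}{G^2}-3\,\frac{\D_x^2(G\cdot G)}{G^2}\,w_x,
\]
so that (\ref{cm}) follows from
\begin{align}
(\D_t+\D_x^3+6\rho\D_x)(F\cdot G)&=0,\label{H1}\\
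\D_x^2(G\cdot G)&=2q(F)-2\rho G^2.\label{H2}
\end{align}
The second equation can also be written
\begin{equation}
q(w)=\rho+(\ln|G|)_{xx}.\label{density}
\end{equation}

Given wave numbers $\kappa_j>0$, phases $\varphi_j\in\R$ and polarizations $\zeta_j\in\R^N$, we put
\[
X_j=e^{\eta_j},\qquad \eta_j=\kappa_j(x-v_jt)+\varphi_j,\qquad v_j=\kappa_j^2+6\rho .
\]
The velocities $v_j$ come from linearizing (\ref{cm}) at $c$. A Hirota expansion is a pair of formal power series $F,G$ in $X_1,\dots,X_n$ that solves (\ref{H1})--(\ref{H2}), with $G(0)=1$ and
\begin{equation}
\frac FG=c+\sum_{j=1}^n\zeta_jX_j+\sum_{|\nu|\ge2}w_\nu X^\nu .\label{expansion}
\end{equation}

\emph{There is exactly one such expansion, and its coefficients depend continuously on $(c,\kappa,\zeta)$.} Indeed, equation (\ref{cm}) expresses
\[
\Big[\Big(\sum_j\nu_j\kappa_j\Big)^3-\sum_j\nu_j\kappa_j^3\Big]w_\nu
\]
as a polynomial in the coefficients of lower order, and the bracket is positive for $|\nu|\ge2$. Equation (\ref{density}) then determines $\ln G$, and $F=Gw$. This argument does not require the $\kappa_j$ to be distinct.

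By uniqueness, setting $X_k=0$ removes the $k$-th wave. Likewise, if $\kappa_i=\kappa_j$, setting $X_i=X_j$ merges two waves into one of polarization $\zeta_i+\zeta_j$. We therefore assume distinct wave numbers and non-zero polarizations, unless stated otherwise.

\section{Vector multi-soliton solutions}

The solutions are expressed through the constants
\begin{equation}
b_j=\frac{2\ip{c}{\zeta_j}}{\kappa_j^2},\qquad
\alpha_j=\frac{b_j^2}{4}+\frac{q(\zeta_j)}{4\kappa_j^2},\qquad
\beta_{ij}=\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}.\label{constants}
\end{equation}
We call a solution \emph{regular} if $G$ has no zero in the $(x,t)$-plane. Zeros of $G$ are never removable. Indeed, $G(\cdot,t)$ will be analytic with limit $1$ at $-\infty$, and at a zero $x_0$ of order $\ell$ equation (\ref{density}) gives
\begin{equation}
q(w)\sim-\frac{\ell}{(x-x_0)^2}.\label{pole}
\end{equation}
The formulas of the next two subsections are the cases $n=1,2$ of the general result in Section 4.3.

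\subsection{The vector one-soliton solution}

For $n=1$, we have
\begin{equation}
w=c+\frac{\zeta X}{1+bX+\alpha X^2}.\label{one}
\end{equation}
The denominator has discriminant $-q(\zeta)/\kappa^2$. Hence (\ref{one}) is regular if and only if either $q(\zeta)>0$, or $\alpha\ge0$ and $b\ge0$.

If $\alpha\neq0$, the wave returns to $c$ as $x\to+\infty$, and we call it a \emph{pulse}. If $\alpha=0$ and $b\ne0$, it is a \emph{kink}, which joins $c$ to
\begin{equation}
\tilde c=c+\frac{\zeta}{b}=c-\frac{2\ip{c}{\zeta}}{q(\zeta)}\,\zeta,\qquad q(\tilde c)=\rho,\qquad q(\tilde c-c)=-\kappa^2.\label{kink}
\end{equation}
The new ground state is thus a reflection of the old one. The remaining case $\alpha=b=0$ is a pure exponential along a null vector.

\subsection{The vector two-soliton solution}

For $n=2$ and $\beta=\beta_{12}$, we obtain
\begin{align}
G&=1+b_1X_1+b_2X_2+\alpha_1X_1^2+\alpha_2X_2^2+g_{12}X_1X_2\nonumber\\
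&\quad+\beta^2(\alpha_1b_2X_1+\alpha_2b_1X_2)X_1X_2+\beta^4\alpha_1\alpha_2X_1^2X_2^2,\label{G2}\\
F&=cG+\zeta_1X_1(1+\beta b_2X_2+\beta^2\alpha_2X_2^2)+\zeta_2X_2(1-\beta b_1X_1+\beta^2\alpha_1X_1^2),\label{F2}
\end{align}
where
\begin{equation}
g_{jk}=\frac{(\kappa_j^2+\kappa_k^2)b_jb_k+2\ip{\zeta_j}{\zeta_k}}{(\kappa_j+\kappa_k)^2}.\label{g}
\end{equation}
For $c=0$, this is the two-soliton solution of \cite{DJ}.

For two kinks with end states $c_j=c+\zeta_j/b_j$, these formulas become
\begin{equation}
w=c+\frac{\zeta_1X_1+\zeta_2X_2+\beta b_1b_2(c_1-c_2)X_1X_2}{1+b_1X_1+b_2X_2+g_{12}X_1X_2},\qquad
g_{12}=-\frac{b_1b_2\,q(c_1-c_2)}{(\kappa_1+\kappa_2)^2}.\label{twokink}
\end{equation}
The point $(X_1,X_2)$ ranges over the whole positive quadrant, and $c_1\neq c_2$. Therefore (\ref{twokink}) is regular if and only if $b_1,b_2>0$ and $q(c_1-c_2)\le0$. It is also bounded exactly when the last inequality is strict.

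As an example, take $\E=\diag(1,-1)$ and $c=(1,1)^t$, as in \cite{DJ}. Equation (\ref{kink}) forces $c_j=\frac14\kappa_j^2(1,-1)^t$. Then $g_{12}=0$, and every two-kink solution grows exponentially as $x\to+\infty$. With $\E=\diag(1,-1,-1)$, on the other hand, the kink of \cite{DJ} takes part in the bounded solution
\begin{equation}
w^t=\frac{(1,1,0)+(1,-1,0)X_1+(5,-3,4)X_2+\frac19(13,-5,12)X_1X_2}{1+X_1+X_2+\frac19X_1X_2},\label{example}
\end{equation}
where $X_1=e^{2x-8t}$ and $X_2=e^{4x-64t}$.

\subsection{The vector $n$-soliton solution}

For general $n$, we introduce the functions
\begin{equation}
Y_j=X_j\prod_{i\ne j}\beta_{ij},\qquad a_j=Y_j^{-1}+b_j+\alpha_jY_j,\label{a}
\end{equation}
and the skew-symmetric $n\times n$ matrix $S$ with off-diagonal entries
\begin{equation}
S_{ij}=\frac{(\kappa_i^2+\kappa_j^2)a_ia_j-2a_{i,x}a_{j,x}-4\ip{c}{a_i\zeta_j+a_j\zeta_i}-2\ip{\zeta_i}{\zeta_j}}{\kappa_i^2-\kappa_j^2}.\label{S}
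\end{equation}
With $a=(a_1,\dots,a_n)^t$, we set
\[
\tau=\Pf S\quad(n\text{ even}),\qquad \tau=\Pf\begin{pmatrix}S&a\\-a^t&0\end{pmatrix}\quad(n\text{ odd}).
\]
Finally, let $d_j=2$ if $\alpha_j\ne0$, and $d_j=1$ otherwise.

\medskip\noindent
\textbf{The $n$-soliton formula.} \emph{For every $\E$, $c$, $n$ and $\zeta_1,\dots,\zeta_n$, the Hirota expansion terminates. The functions $F$ and $G$ are polynomials of degree at most $d_j$ in $X_j$, given by}
\begin{equation}
G=\tau\prod_{j}X_j\prod_{i<j}\beta_{ji},\qquad F=cG+\sum_{j=1}^n\zeta_jX_j\,G^{(j)}.\label{main}
\end{equation}
\emph{Here $G^{(j)}$ is the polynomial $G$ of the $n-1$ waves $k\neq j$, evaluated at $\beta_{jk}X_k$ in place of $X_k$. For $n=0$, $G=1$.}
\medskip

The proof is given in Appendix A. By uniqueness, (\ref{main}) contains every Hirota expansion of the form (\ref{expansion}), including all the solutions of \cite{DJ}.

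The Pfaffian has a useful geometric form. On $\R\times\R^N$, let $Q(r,z)=r^2+q(z)$. For points $p_1,\dots,p_n$ of this space, define
\begin{equation}
P(p_1,\dots,p_n)=\Pf\left(\frac{Q(p_i-p_j)}{\kappa_i^2-\kappa_j^2}\right),\label{P}
\end{equation}
where the diagonal is zero and, for odd $n$, the matrix is bordered as above by a column of ones. Then
\begin{equation}
\tau=a_1\cdots a_n\,P(p_1,\dots,p_n),\qquad p_j=\frac{(a_{j,x},\,\zeta_j)}{a_j}.\label{geom}
\end{equation}

\section{Collisions of pulses and kinks}

Far to the left of wave $k$, the variable $X_k$ is negligible. Far to its right, the terms in $X_k^{d_k}$ dominate. We call the passage to these terms \emph{crossing} wave $k$. The following two laws are proved in Appendix B.

\begin{enumerate}
\item[(C1)] \textbf{Crossing one wave.} \emph{Let wave $k$ be a pulse or a kink. The coefficients of $X_k^{d_k}$ in $F$ and $G$, divided by $\alpha_k$ or $b_k$ respectively, form an $(n-1)$-soliton solution. For a pulse, its data are}
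\begin{equation}
\tilde c=c,\qquad \tilde\zeta_j=\beta_{jk}^2\zeta_j.\label{crosspulse}
\end{equation}
\emph{For a kink, they are}
\begin{equation}
\tilde c=c+\frac{\zeta_k}{b_k},\qquad
\tilde\zeta_j=\beta_{jk}\zeta_j-\frac{2\ip{c+\tilde c}{\zeta_j}}{(\kappa_j+\kappa_k)^2}\,(\tilde c-c),\label{crosskink}
\end{equation}
\emph{and then $\tilde\alpha_j=\beta_{jk}^2\alpha_j$ and $\tilde b_j=g_{jk}/b_k$.}

\item[(C2)] \textbf{Long-time behavior.} \emph{Let $\kappa_1<\dots<\kappa_n$. Let $W_j^+$ be the one-soliton solution obtained from wave $j$ by crossing waves $1,\dots,j-1$ in turn, and $W_j^-$ the one obtained by crossing waves $n,\dots,j+1$. Let $c_j^\pm$ be their limits at $x=-\infty$. Fix one sign, and suppose that each $W_j^\pm$ is a regular pulse or kink. Then, for some $\delta>0$ and uniformly in $x\in\R$,}
\begin{equation}
w=c+\sum_{j=1}^n(W_j^\pm-c_j^\pm)+O(e^{-\delta|t|}),\qquad t\to\pm\infty.\label{asym}
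\end{equation}
\end{enumerate}

If all the waves are pulses, each one keeps its direction and its shape, and is displaced by
\[
\Delta x_j=\frac1{\kappa_j}\Big(\sum_{k>j}\ln\beta_{jk}^2-\sum_{k<j}\ln\beta_{jk}^2\Big).
\]
This is the KdV phase shift, and it is independent of the coupling, the background and the polarizations. A lasting exchange between components therefore requires a kink.

For a bounded two-kink solution, the plateaus from left to right are $(c,c_2,c_{12})$ before the collision and $(c,c_1,c_{12})$ after it. By (\ref{twokink}),
\begin{equation}
c_{12}=c-\frac{\kappa_1^2-\kappa_2^2}{q(c_1-c_2)}\,(c_1-c_2).
\end{equation}
The four states lie on the quadric $q=\rho$, and the chords $c_{12}-c$ and $c_1-c_2$ are parallel. The reflection that exchanges the two outer plateaus thus sends the incoming middle plateau to the outgoing one. This is Adler's recutting \cite{Adler}. In example (\ref{example}), the middle plateau changes from $(5,-3,4)$ to $(1,-1,0)$.

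\section{Regularity of the multi-soliton solutions}

By the \emph{constituents} of (\ref{main}), we mean the $n$ one-soliton solutions (\ref{one}) with data $(c,\kappa_j,\zeta_j)$. In the focusing regime, (\ref{pole}) is impossible, so every solution is regular. The other regimes are described by the following results, proved in Appendix C.

\begin{enumerate}
\item[(R1)] \textbf{The defocusing regime.} \emph{For $\E=-I_N$, the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{$w(\cdot,t_0)$ has no pole for some $t_0$;}
\item[(ii)] \emph{$w$ is regular;}
\item[(iii)] \emph{every constituent is regular, that is, $\kappa_j|\zeta_j|\le-2c^t\zeta_j$ for all $j$.}
\end{enumerate}
\emph{In that case, $|w|\le|c|$ everywhere.}

\item[(R2)] \textbf{A dichotomy for the background.} \emph{Let $c\neq0$, and suppose that}
\begin{equation}
q(e)\le0\quad\text{for all }e\in c^\perp,\label{H}
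\end{equation}
\emph{which means that $n_1=0$, or that $n_1=1$ and $\rho\ge0$. If $\alpha_j\ge0$ and $b_j>0$ for all $j$, then all coefficients of $G$ are non-negative. In particular, every superposition of regular kinks is regular.}

\emph{If (\ref{H}) fails and $c$ carries a kink, then some superposition of two regular kinks is singular. Moreover, there is a two-kink solution that is smooth for $t<t_*$ and has a pole at a finite time $t_*$.}

\item[(R3)] \textbf{Multi-kinks in any signature.} \emph{Let the constituents be regular kinks with end states $c_j$ and $\kappa_1<\dots<\kappa_n$. For $I\subset\{1,\dots,n\}$, let $P_I$ be the Pfaffian (\ref{P}) formed with the points $(0,c_j)$ and wave numbers $\kappa_j$, $j\in I$. Then}
\begin{equation}
G=\sum_IP_I\prod_{\substack{i<j\\ i,j\in I}}\beta_{ji}\prod_{j\in I}b_jX_j.\label{kinksum}
\end{equation}
\emph{The solution is regular for all phases if and only if $P_I\ge0$ for all $I$.}

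\item[(R4)] \textbf{A cone condition in any signature.} \emph{Let $n_1\ge1$, and suppose that all polarizations lie in the cone}
\begin{equation}
\mathcal K=\Big\{\zeta\in\R^N:\ \zeta^1>\Big(\sum_{l>n_1}(\zeta^l)^2\Big)^{1/2}\Big\},\label{cone}
\end{equation}
\emph{where $\zeta^l$ are the components of $\zeta$, or in one image of $\mathcal K$ under an isometry of $q$. Then the solution is regular for every background, all wave numbers and all phases.}

\emph{For $n_1=1$, the condition is sharp. If the $\zeta_j$ satisfy $q(\zeta_j)>0$, are not all collinear and meet both $\mathcal K$ and $-\mathcal K$, then on every background some wave numbers and phases give a singular solution.}
\end{enumerate}

The hypothesis of (C2) holds for both signs in the focusing regime, for the regular solutions of (R1) and (R4), and for those of (R2) when $\rho\ne0$. This follows from (\ref{crosspulse}) and item (3) of Appendix B. All these solutions therefore resolve into $n$ pulses and kinks as $t\to\pm\infty$.

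Results (R2) and (R4) combine when $n_1=1$, $c\ne0$ and $\rho\ge0$, a case that includes the null background in the example of \cite{DJ}. Regular waves with $b_j>0$ are covered by (R2). Those with $b_j<0$ have $q(\zeta_j)>0$ and lie in a single cone $\pm\mathcal K$. Hence any superposition of regular waves whose $b_j$ have a common sign is regular.

As an example of (R3), take $\E=\diag(1,-1,-1)$, $c=(1,1,0)^t$ and
\[
c_j^t=\big(1+\tfrac14\kappa_j^2,\ 1-\tfrac14\kappa_j^2,\ \kappa_j\big).
\]
Then $q(c_i-c_j)=-(\kappa_i-\kappa_j)^2$, and Schur's identity (\ref{schur}), applied to the numbers $1/\kappa_j$, gives $P_I=\prod_{i<j}\beta_{ji}>0$. Every square-free monomial now occurs in $G$ with a positive coefficient, so $F/G$ is bounded. These strict inequalities persist for nearby kinks. This null background thus carries an open family of bounded $n$-kink solutions for every $n$.

\section{Conclusion}

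We have summed the vector Hirota expansion of the cmKdV system for any number of waves, any signature and any constant background. The resulting solutions consist of pulses, which produce only phase shifts, and kinks, which reflect the ground state and change the polarizations of the other waves.

Regularity is completely decided for definite coupling. For indefinite coupling, we have an exact description of the backgrounds on which kink collisions are never singular, an exact all-phase criterion for multi-kinks, and a cone condition for pulses. We have not obtained a necessary and sufficient condition for arbitrary mixtures of pulses and kinks with indefinite coupling. Complex and confluent wave numbers, which should lead to breathers and rational solutions, also remain to be studied.

\appendix

\section{Derivation of the $n$-soliton formula}

We write $m_j=\kappa_j^2$, $M=\diag(m_j)$, $h_j=2\ip{c}{\zeta_j}$ and $\Gamma_{ij}=\ip{\zeta_i}{\zeta_j}$. A prime denotes $\partial_x$ and a dot denotes $\partial_t+6\rho\partial_x$. We use two classical facts about Pfaffians. For a skew-symmetric matrix of odd order, the principal sub-Pfaffians obtained by deleting one index, taken with alternating signs, form a vector in its kernel. Schur's identity \cite{Schur} states that
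\begin{equation}
\Pf(\beta_{ij})=\prod_{i<j}\beta_{ij},\label{schur}
\end{equation}
where the matrix is bordered by ones if its order is odd.

\begin{enumerate}
\item[(1)] The vector $a$ and the matrix $S$ satisfy
\begin{align}
&a''=Ma-h,\qquad \dot a=-a''',\label{A1}\\
&MS-SM=Maa^t+aa^tM-2a'a'^t-2(ah^t+ha^t)-2\Gamma,\label{A2}\\
&S'=a'a^t-aa'^t,\qquad \dot S=aa'''^t-a'''a^t+2(a''a'^t-a'a''^t).\label{A3}
\end{align}
These relations remain true for the bordered matrix if we set $a_{n+1}=1$, $\zeta_{n+1}=-2c$ and $m_{n+1}=-4\rho$. Moreover, (\ref{geom}) holds.

\textit{Proof:} Definitions (\ref{constants}) and (\ref{a}) give (\ref{A1}), together with $\dot a_j=-m_ja_j'$ and
\begin{equation}
a_j'^2+q(\zeta_j)=m_ja_j^2-2h_ja_j.\label{first}
\end{equation}
The off-diagonal part of (\ref{A2}) is (\ref{S}), and its diagonal part is (\ref{first}). Let $R_{ij}$ be the numerator of (\ref{S}). By (\ref{first}), $R_{ij}=a_ia_jQ(p_i-p_j)$, which proves (\ref{geom}). Differentiating (\ref{S}) and substituting $h_j=m_ja_j-a_j''$, we find
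\begin{align*}
R_{ij}'&=(m_i-m_j)(a_i'a_j-a_ia_j'),\\
\dot R_{ij}&=(m_i-m_j)(m_ja_ia_j'-m_ia_i'a_j+2a_i''a_j'-2a_i'a_j''),
\end{align*}
which is (\ref{A3}).

For the bordered matrix, $S_{i,n+1}=a_i$, $h_{n+1}=-4\rho$, $\Gamma_{i,n+1}=-h_i$ and $\Gamma_{n+1,n+1}=4\rho$. The new entries of (\ref{A1}) and (\ref{A3}) are immediate. Both sides of (\ref{A2}) equal $(m_i+4\rho)a_i$ at position $(i,n+1)$ and vanish at position $(n+1,n+1)$.

\item[(2)] Let $S$ have even order and satisfy (\ref{A1})--(\ref{A3}). Where $\tau=\Pf S\ne0$, put $\psi=S^{-1}a$ and $W=c+\sum_j\psi_j\zeta_j$. Then $(\tau W,\tau)$ solves (\ref{H1})--(\ref{H2}).

\textit{Proof:} Let $\Psi_k=S^{-1}\partial_x^ka$ and $s_{kl}=(\partial_x^ka)^t\Psi_l=-s_{lk}$, so that $\Psi_0=\psi$. From (\ref{A3}),
\[
\frac{\tau'}{\tau}=\tfrac12\operatorname{tr}(S^{-1}S')=s_{01},\qquad \Psi_k'=\Psi_{k+1}-s_{0k}\Psi_1+s_{1k}\Psi_0 .
\]
For $f=\tau\psi$, it follows that
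\[
f'=\tau\Psi_1,\qquad f''=\tau\Psi_2,\qquad f'''=\tau(\Psi_3+s_{01}\Psi_2-s_{02}\Psi_1+s_{12}\Psi_0).
\]
Differentiating $\tau'=a^tf'$, we get $\tau''=a^tf''=s_{02}\tau$ and then $\tau'''=(s_{03}+s_{12})\tau$. Hence
\[
\tau^{-2}\D_x^3(f\cdot\tau)=\Psi_3-2s_{01}\Psi_2+2s_{02}\Psi_1-s_{03}\Psi_0 .
\]
On the other hand,
\[
\dot\psi=-\Psi_3-S^{-1}\dot S\psi=-\Psi_3+2s_{01}\Psi_2-2s_{02}\Psi_1+s_{03}\Psi_0 .
\]
The two expressions cancel, so $(f,\tau)$ solves (\ref{H1}). So does $(\tau,\tau)$, and therefore so does $(\tau W,\tau)$.

Next, multiply (\ref{A2}) by $\psi^t$ on the left and by $\psi$ on the right. Since $S\psi=a$, $\psi^tS=-a^t$ and $a^t\psi=0$, we obtain $\psi^tMa=-s_{01}^2-\psi^t\Gamma\psi$. By (\ref{A1}), we also have $\psi^tMa=h^t\psi-s_{02}$. Thus
\[
q(W)-\rho=h^t\psi+\psi^t\Gamma\psi=s_{02}-s_{01}^2=(\ln|\tau|)'',
\]
which is (\ref{H2}).

\item[(3)] The pair (\ref{main}) is the Hirota expansion (\ref{expansion}).

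\textit{Proof:} Let $\tau_j$ be defined like $\tau$, with the index $j$ deleted and the other $Y_k$ unchanged. For even $n$, the kernel vector of $S$ bordered by $a$ gives $\psi_j=(-1)^j\tau_j/\tau$. For odd $n$, we apply (2) to the bordered matrix. The kernel vector of $S$ and the expansion $\tau=\sum_j(-1)^{j-1}a_j\tau_j$ give $\psi_j=(-1)^j\tau_j/\tau$ for $j\le n$, and $\psi_{n+1}=1$. In both cases,
\[
w:=(-1)^nW=c+\sum_{j=1}^n(-1)^{n-j}\frac{\tau_j}{\tau}\,\zeta_j ,
\]
and $(\tau w,\tau)$ solves the bilinear equations.

The function in (\ref{main}) is $G=\tau\prod_jY_j/\prod_{i<j}\beta_{ij}$. Each index occurs once in each term of a Pfaffian, so $G$ is a polynomial of degree at most $d_j$ in $X_j$. At $X=0$, we have $Y_iY_jS_{ij}=\beta_{ij}$ and $Y_ja_j=1$, and (\ref{schur}) gives $G(0)=1$. Since $Y_k=(\beta_{jk}X_k)\prod_{i\ne j,k}\beta_{ik}$, the same normalization applied to $\tau_j$ yields $G^{(j)}$. Consequently
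\[
(-1)^{n-j}\frac{\tau_j}{\tau}=\frac{X_jG^{(j)}}{G},
\]
so $F=Gw$, and $w$ has the first-order terms (\ref{expansion}). Multiplying both functions by the same exponential preserves (\ref{H1})--(\ref{H2}). These equations hold for all phases wherever $G\ne0$, hence as polynomial identities in $X$. The uniqueness shown in Section 3 completes the proof.
\end{enumerate}

\section{The collision laws}

\begin{enumerate}
\item[(1)] The crossing law (C1).

\textit{Proof:} The terms in $X_k^{2d_k}$ of (\ref{H1})--(\ref{H2}) show that the coefficients of $X_k^{d_k}$ in $F$ and $G$ solve the same equations. After normalization, they form a Hirota expansion around $\tilde c$, and $q(\tilde c)=\rho$. By uniqueness, it suffices to identify the terms of first order in each $X_j$. These can be read from (\ref{G2})--(\ref{F2}), because the other variables may be set to zero. For a pulse, this gives (\ref{crosspulse}). For a kink, the denominator is $1+(g_{jk}/b_k)X_j+\beta_{jk}^2\alpha_jX_j^2$, and
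\[
\tilde\zeta_j=\beta_{jk}\zeta_j+\Big(\beta_{kj}b_j-\frac{g_{jk}}{b_k}\Big)\frac{\zeta_k}{b_k}.
\]
By (\ref{g}), this is (\ref{crosskink}).

\item[(2)] The asymptotic formula (C2).

\textit{Proof:} We treat $t\to+\infty$; the other limit reverses the order of the waves. Cut the line at the points $\frac12(v_j+v_{j+1})t$. On the $j$-th interval, $X_k^{-1}=O(e^{-\delta t})$ for $k<j$, and $X_k=O(e^{-\delta t})$ for $k>j$. Write $W_j^+=F_j^+/G_j^+$. Applying (C1) $j-1$ times gives
\begin{equation}
G=C_j\prod_{k<j}X_k^{d_k}\Big[G_j^+(X_j)+O(e^{-\delta t})(1+X_j)^{d_j}\Big],\qquad C_j\ne0,\label{zone}
\end{equation}
and the same formula holds for $F$ with $F_j^+$. Crossings preserve the sign of $\alpha_j$. The hypothesis therefore says that $G_j^+$ has degree exactly $d_j$ and is positive on $[0,\infty)$, so it is bounded below by a positive multiple of $(1+X_j)^{d_j}$. Hence $w=W_j^++O(e^{-\delta t})$ on the interval. There, each other $W_k^+$ is exponentially close to $c_{k+1}^+$ if $k<j$ and to $c_k^+$ if $k>j$. Summing gives (\ref{asym}).

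\item[(3)] Suppose that $q$ is negative definite on $c^\perp$. A crossing preserves this property and the sign of each $\alpha_j$. If $\alpha_j\ge0$ and $b_j\ne0$, it also preserves the sign of $b_j$.

\textit{Proof:} For any background and any wave with $b_j\neq0$, put $y_j=\zeta_j/(m_jb_j)$. Then
\begin{equation}
2\ip{c}{y_j}=1,\qquad \frac{4\alpha_j}{b_j^2}=1+m_jq(y_j),\label{y}
\end{equation}
and (\ref{g}) takes the form
\begin{equation}
g_{jk}=\frac{b_jb_k}{(\kappa_j+\kappa_k)^2}\left[\frac{4m_k\alpha_j}{b_j^2}+\frac{4m_j\alpha_k}{b_k^2}-m_jm_k\,q(y_j-y_k)\right],\qquad y_j-y_k\in c^\perp.\label{gy}
\end{equation}
The claim is clear when wave $k$ is a pulse. When it is a kink, $\tilde c$ is an isometric image of $c$ and $\tilde\alpha_j=\beta_{jk}^2\alpha_j$. The bracket in (\ref{gy}) is positive if $\alpha_j>0$. It is also positive if $\alpha_j=0$, because $q(y_j)=-1/m_j\ne q(y_k)$ forces $y_j\neq y_k$. Hence $\tilde b_j=g_{jk}/b_k$ has the sign of $b_j$.
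\end{enumerate}

\section{The regularity conditions}

By (\ref{y}), a kink on $c$ is the same thing as a number $b\ne0$ together with a vector $y$ such that $2\ip{c}{y}=1$ and $q(y)<0$. Its wave number is given by $\kappa^{-2}=-q(y)$.

\begin{enumerate}
\item[(1)] The positivity statement in (R2).

\textit{Proof:} We first treat kinks, allowing equal wave numbers. We argue by induction on $n$, for all dimensions and all backgrounds satisfying (\ref{H}) at once. The case $n=0$ is trivial.

Append $n$ coordinates on which $q$ is negative, with unit vectors $e_j$. This preserves (\ref{H}) and does not change $G$. Replace $y_j$ by $y_j+\varepsilon_je_j$, keep $b_j$, and adjust $\kappa_j$ so that the wave remains a kink. For generic small $\varepsilon_j$, the wave numbers are distinct and $q(y_j-y_k)<0$. By (C1),
\[
G=G|_{X_n=0}+b_nX_n\tilde G .
\]
The polynomial $\tilde G$ belongs to $n-1$ kinks on $\tilde c$. They have $\tilde b_j>0$ by (\ref{gy}), and $\tilde c$ satisfies (\ref{H}) by (\ref{kink}). Both terms therefore have non-negative coefficients. We let $\varepsilon_j\to0$, using the continuity from Section 3.

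In the general case, append one negative coordinate with unit vector $e$, and split each wave into two waves of the same wave number, with polarizations
\[
\zeta_j^\pm=\tfrac12\zeta_j\pm\kappa_j\sqrt{\alpha_j}\,e .
\]
By (\ref{constants}), they have $b_j^\pm=b_j/2>0$ and $\alpha_j^\pm=0$. The function $G$ of these $2n$ kinks has non-negative coefficients. Setting $X_j^+=X_j^-$ merges each pair and gives the original $G$.

\item[(2)] The converse statement in (R2).

\textit{Proof:} Let $y_1$ define a kink, and let $e\in c^\perp$ have $q(e)>0$. For small $\varepsilon\ne0$, the vector $y_2=y_1+\varepsilon e$ defines a kink with a different wave number. We relabel so that $\kappa_1<\kappa_2$. By (\ref{gy}), $g_{12}$ has the sign of $-b_1b_2$, so (\ref{twokink}) is singular when $b_1,b_2>0$.

Now take $b_1<0<b_2$. The incoming kinks have coefficients $b_2>0$ and $g_{12}/b_2>0$, so by (\ref{zone}) for $t\to-\infty$, $G$ has no zero at large negative times. As $t\to+\infty$ with $X_1$ fixed, $G$ tends to $1+b_1X_1$, which changes sign. Since $g_{12}\neq0$, the zeros of $G$ stay in a bounded range of $x$ on bounded time intervals. There is therefore a first time $t_*$ at which $G$ vanishes.

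\item[(3)] The defocusing criterion (R1).

\textit{Proof:} Here $b^2-4\alpha=|\zeta|^2/\kappa^2>0$ for every wave. There are thus three types: $\alpha<0$; $\alpha\ge0$ and $b<0$; and $\alpha\ge0$ and $b>0$. The last type is the regular one and is described by the inequality in (iii). For the other two, $1+bX+\alpha X^2$ changes sign on $(0,\infty)$. By item (3) of Appendix B, crossings preserve the type.

If (iii) fails, some $G_j^+$ changes sign. By (\ref{zone}), whose derivation does not use regularity, so does $G$ for large $t$. Hence (ii) implies (iii). If (iii) holds, (R2) gives (ii). In that case $G$ is a sum of exponentials with non-negative coefficients, so $(\ln G)_{xx}\ge0$, and (\ref{density}) gives $|w|\le|c|$.

It remains to deduce (ii) from (i). Crossing all the waves shows that $\prod_jX_j^{d_j}$ has a non-zero coefficient in $G$. Locally uniformly in $t$, the zeros of $G$ are therefore bounded, and $w$ converges exponentially, with its derivatives, to vectors of length $|c|$ as $x\to\pm\infty$. In particular, the set of times without a pole is open. Let $J$ be its component containing $t_0$, and put
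\[
U=|w|^2-|c|^2,\qquad H=\int_\R(|w_x|^2+U^2)\,dx .
\]
On $J$ we have $\dot w=-w_{xxx}+6Uw_x$, and hence
\[
\frac12\frac{dH}{dt}=\int_\R(2Uw-w_{xx})^t\dot w\,dx=\int_\R(w_{xx}^tw_{xxx}-UU_{xxx}+6U^2U_x)\,dx=0 .
\]
Every unit interval contains a point where $U^2\le H$, and $w$ varies by at most $\sqrt H$ on it. Thus $w$ is bounded on $\R\times J$. At a finite endpoint of $J$, the bound would persist wherever $G\neq0$, which contradicts (\ref{pole}). So $J=\R$.

\item[(4)] The multi-kink criterion (R3).

\textit{Proof:} The polynomial $G$ has degree at most one in each variable. To find the coefficient of $\prod_{j\in I}X_j$, remove the waves outside $I$ and let the remaining $X_j$ tend to infinity. Then $a_j\to b_j$ and $p_j\to(0,c_j-c)$, so (\ref{main}) and (\ref{geom}) give (\ref{kinksum}). If all $P_I\ge0$, then $G\ge1$. If some $P_I<0$, choose phases such that, at one point, $X_j=L$ for $j\in I$ and $X_j=1/L$ otherwise. For large $L$, $G$ is negative there.

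\item[(5)] The cone condition (R4).

\textit{Proof:} We express $P$ through an interpolation determinant and then use a sign argument. The recursion below is the inverse-difference scheme of vector rational interpolation \cite{GM}, whose links with Pfaffians and Clifford algebras are known \cite{GBW,Roberts}. We may assume that $\zeta_j\in\mathcal K$ and $n\ge2$.

\emph{A recursion for $P$.} For arbitrary points with $Q(p_j-p_1)\ne0$, $j>1$, put
\[
B_{ij}=\frac{Q(p_i-p_j)}{m_i-m_j},\qquad \hat p_j=\frac{(m_j-m_1)(p_j-p_1)}{Q(p_j-p_1)} .
\]
Expanding $Q$ gives
\[
B_{jk}+B_{1j}-B_{1k}=B_{1j}B_{1k}\,\frac{Q(\hat p_j-\hat p_k)}{m_j-m_k}.
\]
In the matrix of (\ref{P}), subtract the first row and column from those numbered $j=2,\dots,n$, and extract the factors $B_{1j}$. For even $n$, the first row becomes a border of ones. For odd $n$, the border keeps only its first entry, and we expand along it. In both cases,
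\begin{equation}
P(p_1,\dots,p_n)=P(\hat p_2,\dots,\hat p_n)\prod_{j>1}B_{1j}.\label{rec}
\end{equation}

\emph{A determinant.} Choose traceless Hermitian matrices $\sigma_0,\sigma_2,\dots,\sigma_N$ of even order $2s$ that anticommute and square to the identity. For $p=(p^0,p^1,\dots,p^N)$, put
\[
Z(p)=p^1I+ip^0\sigma_0+i\sum_{l=2}^{n_1}p^l\sigma_l+\sum_{l>n_1}p^l\sigma_l .
\]
Then $\det Z(p)=Q(p)^s$ and $Z(p)Z(\bar p)=Q(p)I$, where the isometry $p\mapsto\bar p$ reverses all coordinates except $p^1$. Let $Z_j=Z(p_j)$, and let $V$ be the square matrix whose $j$-th block row consists of the first $n$ terms of
\[
I,\quad Z_j,\quad m_jI,\quad m_jZ_j,\quad m_j^2I,\quad\dots
\]
We claim that
\begin{equation}
\det V=\Big(P(p_1,\dots,p_n)\prod_{i<j}(m_i-m_j)\Big)^s.\label{det}
\end{equation}
This is clear for $n=1$. Both sides are polynomial in the points, so we may suppose that $Q(p_j-p_1)\ne0$. Block column operations replace $Z_j$ by $Z_j-Z_1$ and $m_j$ by $m_j-m_1$, and the first block row becomes $(I,0,\dots,0)$. Delete this row and the first block column, and extract $Z_j-Z_1$ on the left of row $j$. What remains is the matrix $V$ for the $n-1$ blocks
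\[
(m_j-m_1)(Z_j-Z_1)^{-1}=Z(\bar{\hat p}_j).
\]
Since $Q(p_j-p_1)=(m_1-m_j)B_{1j}$, induction and (\ref{rec}) prove (\ref{det}).

\emph{The sign argument.} Now take the points (\ref{geom}). Because $q(\zeta_j)>0$, the polynomial $1+b_jY+\alpha_jY^2$ is positive for all real $Y$. So $a_j$ has the sign of $Y_j$, which is that of $\pi_j=\prod_{i\ne j}(m_i-m_j)$. The Hermitian part of $Z_j$ is $K_j/a_j$, where
\[
K_j=\zeta_j^1I+\sum_{l>n_1}\zeta_j^l\sigma_l
\]
is positive definite by (\ref{cone}).

A vector in the kernel of $V$ defines $\mathbb C^{2s}$-valued polynomials $\xi$ and $\chi$, of degrees less than $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, with $\xi(m_j)=Z_j\chi(m_j)$. For real $m$, $\phi(m)=\operatorname{Re}\,\chi(m)^\dagger\xi(m)$ is a polynomial of degree at most $n-2$. Its divided difference over the $n$ nodes vanishes:
\[
0=\sum_{j=1}^n\frac{\phi(m_j)}{\pi_j}=\sum_{j=1}^n\frac{\chi(m_j)^\dagger K_j\chi(m_j)}{a_j\pi_j}.
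\]
All terms are non-negative, so $\chi$ vanishes at every node, and then so does $\xi$. Hence $\xi=\chi=0$ and $V$ is invertible. By (\ref{det}) and (\ref{geom}), $G\ne0$.

\item[(6)] The sharpness statement in (R4).

\textit{Proof:} Two of the polarizations, say $\zeta_1\in\mathcal K$ and $\zeta_2\in-\mathcal K$, are not collinear. Absorbing positive factors in the phases, we take $q(\zeta_1)=q(\zeta_2)=1$. Since $n_1=1$, the reversed Cauchy--Schwarz inequality gives $\gamma=\ip{\zeta_1}{\zeta_2}<-1$. For $c=0$ and $X_j=2\kappa_j/|\beta_{12}|$, equation (\ref{G2}) yields
\[
G=\frac{4(\kappa_1^2+\kappa_2^2+2\gamma\kappa_1\kappa_2)}{(\kappa_1-\kappa_2)^2},
\]
which is negative when $\kappa_1/\kappa_2$ is close to $1$. For $c\ne0$, multiply both wave numbers by a large factor $L$, with the same rule for $X_j$. The terms containing $c$ are then $O(1/L)$, so $G$ is still negative. It remains negative when the other $X_k$ are small enough, and the solution is singular.
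\end{enumerate}

\end{document}
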